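\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{An Elementary Proof of Epperlein's Lower Bound for the Shadiness Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{abstract}
\name{Epperlein} found a norm on $\bbR^3$, with a $12$-vertex polytope as its
unit ball, for which all rank-two projections have norm at least $1.01$. Both
of his proofs depend on large computer-generated certificates. We prove the
same bound for the same polytope by a short argument that can be checked by
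hand. It uses fourteen inequalities, read off from a small table of inner
products, and distinguishes three cases.
\end{abstract}

\maketitle

\section{Introduction}

A centrally symmetric convex stone lies in a lawn, buried up to its center.
By what factor must its footprint be enlarged to cover its shadow? For a ball
at noon, no enlargement is needed. \name{Epperlein} \cite{Epp25}, from whom we
borrow this picture, designed a stone that always needs at least one percent,
however it is turned and wherever the sun stands. We will verify this with
pencil and paper.

The factor in question is the operator norm $\norm{P}_\calC$ of the projection
$P$ onto the lawn along the rays of light, taken in the space whose unit ball
is the stone $\calC\subseteq\bbR^3$. As in \cite{Epp25}, the \emph{shadiness
constant} of $\calC$ is
\[
  s(\calC):=\inf\{\norm{P}_\calC \;;\; P\in\bbR^{3\times 3}
  \text{ is a rank-two projection}\}.
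\]

Bodies with $s(\calC)>1$ have been known for a long time. An example appears
in the book of \name{Singer} \cite[Chapter II, \S1]{Sin70}, and
\name{Bosznay} and \name{Garay} \cite{BG86} proved that such bodies are dense.
Explicit estimates came much later. \name{Kobos} gave such estimates for
hyperplane projections in \cite{Kob18,Kob23}; in dimension three his bound
exceeds one by about $10^{-20}$. More recently he obtained a non-explicit
bound that is independent of the dimension \cite{Kob26}. The best explicit
bound we know of in dimension three is the main result of \cite{Epp25}.

\begin{theorem}[{\cite[Theorem 1.2]{Epp25}}]\label{thm:main}
Let $\calI\subseteq\bbR^3$ be the convex hull of the twelve points obtained from
\[
  \pm\bigl(1,-\tfrac35,\tfrac1{10}\bigr),\qquad
  \pm\bigl(1,-\tfrac15,\tfrac1{10}\bigr)
\]
by cyclic shifts of the coordinates. Then $\norm{P}_\calI>1.01$ for every
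rank-two projection $P$. In particular, $s(\calI)\geq 1.01$.
\end{theorem}

There is little room to spare, since \cite{Epp25} exhibits a rank-two
projection of norm less than $1.0128$. That paper also shows, by a short
argument with Euler's formula which we do not revisit, that $s(\calC)=1$ for
polytopes with fewer than twelve vertices.

To our knowledge, the only earlier proofs of Theorem~\ref{thm:main} are the
two in \cite{Epp25}. One is a sum-of-squares identity extracted from a
semidefinite program with $125595$ variables. The other uses a separate Farkas
certificate for each of more than $23$ million planes, followed by a
perturbation estimate.

Our proof is self-contained, but three of its ideas are borrowed. The bilinear
inequalities between the kernel of $P$ and the normal of its range are those
of \cite[Section 4]{Epp25}. Writing this normal as a positive combination of
three constraints is the linear duality method of \cite[Section 6]{Epp25}.
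Finally, the principle that a facet cut deeply by the range must be almost
parallel to the kernel underlies \cite{Kob23}. What we add is a way to treat
all planes in three cases. Three vertices of $\calI$ almost lie in a plane
through the origin, and in each case we play the resulting linear relation off
against the bilinear inequalities.

Section~\ref{sec:notation} fixes a normal form for $P$ and records this
relation. Section~\ref{sec:inequalities} lists the inequalities, and
Section~\ref{sec:proof} treats the three cases.

\section{Notation and Preliminaries}\label{sec:notation}

Scaling the unit ball does not affect operator norms. We therefore work with
$10\,\calI$, the convex hull of the points $\pm A_i,\pm B_i$, where
\begin{align*}
  A_1&=(10,-6,1), & A_2&=(1,10,-6), & A_3&=(-6,1,10),\\
  B_1&=(10,-2,1), & B_2&=(1,10,-2), & B_3&=(-2,1,10).
\end{align*}
For the rest of the paper we assume, aiming for a contradiction, that $P$ is a
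rank-two projection with $\norm{P}_\calI\leq 1.01$.

The matrix $I-P$ has rank one and trace one, so there are $u,w\in\bbR^3$ with
\[
  P=I-\tfrac1{100}\,uw^\top,\qquad w^\top u=100.
\]
The cyclic shift of coordinates preserves $\calI$, and conjugating $P$ by it
shifts both $u$ and $w$. Hence we may assume that the last coordinate of $w$
has the largest absolute value. We divide $w$ and multiply $u$ by this
coordinate, and arrive at $w=(x,y,1)$ and $u=(p,q,r)$ with
\begin{equation}\label{eq:trace}
  \abs{x},\abs{y}\leq 1,\qquad px+qy+r=100.
\end{equation}

Set $a_i:=w^\top A_i$ and $b_i:=w^\top B_i$, that is,
\begin{align*}
  a_1&=10x-6y+1, & a_2&=x+10y-6, & a_3&=-6x+y+10,\\
  b_1&=10x-2y+1, & b_2&=x+10y-2, & b_3&=-2x+y+10.
\end{align*}
Notice that $a_2=b_2-4$, $a_3\geq3$ and $b_3\geq7$. The relation announced in
the introduction is $53B_1-51A_1-20B_2=(0,0,42)$. It gives
\begin{equation}\label{eq:key}
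  53b_1-51a_1=42+20b_2 .
\end{equation}
Our strategy is to show that $b_1$ and $-a_1$ are too small for \eqref{eq:key}
to hold.

\section{Inequalities for Projections of Small Norm}\label{sec:inequalities}

We test $P$ against nine linear functionals $h$. The first column of the
following table defines $h$ and names the number $h(u)$. The other columns
contain the values of $h$ at the vertices.
\[
\begin{array}{l|rrrrrr}
 h(u) & A_1 & B_1 & A_2 & B_2 & A_3 & B_3\\ \hline
 F=p+q+r        & 5 & 9 & 5 & \mathbf{9} & 5 & \mathbf{9}\\
 G_1=3p+4r      & \mathbf{34} & 34 & -21 & -5 & 22 & 34\\
 G_2=4p+3q      & 22 & 34 & \mathbf{34} & \mathbf{34} & -21 & -5\\
 G_3=4q+3r      & -21 & -5 & 22 & \mathbf{34} & 34 & 34\\
 K_1=11p-4r     & 106 & \mathbf{106} & 35 & 19 & \mathbf{-106} & -62\\
 K_2=-4p+11q    & -106 & -62 & \mathbf{106} & \mathbf{106} & 35 & 19\\
 M_1=9p-5q+16r  & 136 & 116 & -137 & -73 & 101 & \mathbf{137}\\
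 M_2=16p+9q-5r  & 101 & \mathbf{137} & 136 & 116 & \mathbf{-137} & -73\\
 M_3=-5p+16q+9r & -137 & -73 & 101 & 137 & \mathbf{136} & 116
\end{array}
\]

\begin{lemma}\label{lem:ineq}
The following fourteen inequalities hold:
\begin{align*}
  b_2F,\quad b_3F&\geq-9,\\
  a_1G_1,\quad a_2G_2,\quad b_2G_2,\quad b_2G_3&\geq-34,\\
  b_1K_1,\quad -a_3K_1,\quad a_2K_2,\quad b_2K_2&\geq-106,\\
  b_3M_1,\quad b_1M_2,\quad -a_3M_2&\geq-137,\\
  a_3M_3&\geq-237.
\end{align*}
\end{lemma}

\begin{proof}
Let $N$ be the largest absolute value in the row of $h$, so that $h\leq N$ on
$10\,\calI$. For every vertex $v$ we then have $h(Pv)\leq1.01N$, or
equivalently
\[
  (w^\top v)\,h(u)\geq100\,h(v)-101N.
\]
Apply this to the bold entries, taking the opposite vertex if the entry is
negative.
\end{proof}

Lemma~\ref{lem:ineq} is all we need to know about the norm of $P$. We always
use it in the same way: if $\alpha\beta\geq-c$ with $c>0$, and
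$\beta\geq\beta_0>0$, then $-\alpha\leq c/\beta_0$, whatever the sign of
$\alpha$. For example, $a_3\geq3$ and $b_3\geq7$ yield
\begin{equation}\label{eq:apriori}
  F\geq-1.3,\qquad K_1\leq36,\qquad M_1\geq-20,\qquad M_3\geq-79.
\end{equation}
Likewise, a positive lower bound for $G_1$ gives an upper bound for $-a_1$,
and one for $-K_1$ or $-M_2$ gives an upper bound for $b_1$.

\section{A Proof Based on Three Cases}\label{sec:proof}

We distinguish the cases $1\leq b_2\leq3$, $b_2\geq3$ and $b_2\leq1$.
Geometrically, the first case means that the range of $P$ meets the middle
half of the edge $A_2B_2$. All identities below are verified by inserting the
definitions and comparing coefficients.

\begin{proposition}\label{prop:middle}
The case $1\leq b_2\leq3$ is impossible.
\end{proposition}

\begin{proof}
Since $a_2\leq-1$ and $b_2\geq1$, Lemma~\ref{lem:ineq} gives
$\abs{G_2}\leq34$ and $\abs{K_2}\leq106$. From
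\begin{equation}\label{eq:pq}
  56p=11G_2-3K_2,\qquad 14q=G_2+K_2
\end{equation}
we get $\abs{p}\leq13$ and $\abs{q}\leq10$, so $r\geq77$ by \eqref{eq:trace}.
Hence $G_1\geq269$ and $-K_1\geq165$, and therefore $-a_1\leq\frac14$ and
$b_1\leq\frac23$. The left side of \eqref{eq:key} is thus less than $49$,
while the right side is at least $62$.
\end{proof}

In the second case we first show that one of $-a_1$ and $b_1$ is small. The
other one is then large, and this is incompatible with $w^\top u=100$.

\begin{proposition}\label{prop:top}
The case $b_2\geq3$ is impossible.
\end{proposition}

\begin{proof}
Here $y\geq0.4$, and so $a_3\geq4.4$. By Lemma~\ref{lem:ineq} and
\eqref{eq:pq},
\[
  M_2\leq31.2,\qquad -G_2\leq\tfrac{34}3<12,\qquad
  -K_2\leq\tfrac{106}3<35.4,\qquad q\geq-\tfrac{10}3 .
\]
Thus $\abs{q}\leq q+\frac{20}3$, and \eqref{eq:trace} implies
\[
  900\leq9r+9\abs{p}+9q+60=(14r+9\abs{p}-16p)+M_2+60 .
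\]
So the term in parentheses is at least $808.8$. It is at most $\frac72G_1$ if
$p\geq0$, and at most $-\frac72K_1$ if $p\leq0$. Hence $G_1\geq231$ or
$-K_1\geq231$.

Suppose that $G_1\geq231$. Then $-a_1\leq0.15$, and \eqref{eq:key} gives
$b_1\geq1.78$. Consider the identity
\begin{multline*}
  243\,w^\top u=(212+55x+20y)(-K_1)+(121+44x+16y)M_2\\
  +(99+36x-9y)(-K_2).
\end{multline*}
All three coefficients are positive. The first one equals
$206.5-7.75a_1+13.25b_1$, which is at most $208+13.25b_1\leq131b_1$. The other
two are at most $181$ and $132$. As $-K_1\leq106/b_1$, we obtain the
contradiction
\[
  24300\leq131\cdot106+181\cdot31.2+132\cdot35.4=24206 .
\]

Now suppose that $-K_1\geq231$. Then $b_1\leq0.5$, so $x\leq0.15$, and
\eqref{eq:key} gives $-a_1\geq1.4$. This time we use
\begin{multline*}
  44\,w^\top u=(47-48x+64y)G_1+(9-12x+16y)(-M_1)\\
  +(15-20x+12y)(-G_2).
\end{multline*}
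Again the coefficients are positive. The first one equals
$51.8+35.2y+4.8\abs{a_1}$, which is at most $87+4.8\abs{a_1}\leq70\abs{a_1}$.
The other two are at most $37$ and $47$. As $G_1\leq34/\abs{a_1}$, and
$-M_1\leq20$ by \eqref{eq:apriori}, we obtain the contradiction
\[
  4400\leq70\cdot34+37\cdot20+47\cdot12=3684. \qedhere
\]
\end{proof}

The third case contains the projection of norm below $1.0128$ mentioned in the
introduction, so we need more precise information. The next lemma says that
$r$ dominates the sum in \eqref{eq:trace}.

\begin{lemma}\label{lem:r}
If $b_2\leq1$, then $r\geq89$, $M_3\geq-25$ and
\begin{equation}\label{eq:three}
  b_1\leq\frac{39}{r-14},\qquad -a_1\leq\frac{19}{r-6},\qquad
  -b_2\leq\frac{102}{r-18}.
\end{equation}
\end{lemma}

\begin{proof}
Since $a_2\leq-3$, Lemma~\ref{lem:ineq} and \eqref{eq:pq} give
$G_2\leq\frac{34}3<12$, $K_2\leq\frac{106}3<36$ and $q\leq\frac{10}3$. We use
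these bounds and \eqref{eq:apriori} throughout.

We begin with a rough estimate for $r$. Put $D:=\abs{p}+\max\{-q,2q\}$. This
is the largest of the four numbers
\begin{align*}
  -p-q&=r-F\leq r+2, &
  p-q&=\tfrac1{16}(13r+K_1-M_3)\leq\tfrac1{16}(13r+115),\\
  -p+2q&=r-F+3q\leq r+12, &
  p+2q&=\tfrac1{56}(19G_2+5K_2)\leq8 .
\end{align*}
If $r<44$, then $D<56$, although $r+D\geq r+\abs{p}+\abs{q}\geq100$. Hence
$r\geq44$, and consequently $D\leq r+12$.

Next consider the identities
\begin{align*}
  39r&=33G_2+4K_1-11M_2,\\
  9r&=5G_1+K_2-11F,\\
  7r&=21G_3-20F-4M_3 .
\end{align*}
The first two give $-11M_2\geq39(r-14)$ and $5G_1\geq9(r-6)$. By
Lemma~\ref{lem:ineq}, the first two bounds in \eqref{eq:three} follow. In
particular $b_1\leq1.3$, so $a_3=10.6-0.2y-0.6b_1\geq9.5$ and therefore
$M_3\geq-25$. Now the third identity gives $3G_3\geq r-18$, which proves the
last bound in \eqref{eq:three}.

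These bounds force $x$ and $y$ to be small. Indeed, with $\rho:=r-18\geq26$ we
have
\begin{align*}
  20x&=3b_1-a_1-2\leq136/\rho, &
  -106x&=-10a_1-6b_2-2\leq750/\rho,\\
  4y&=b_1-a_1\leq58/\rho, &
  -102y&=b_1-10b_2-21\leq513/\rho ,
\end{align*}
where in the right column the constant terms were estimated using
$1\geq26/\rho$. So $\abs{x}\leq\mu$ and $-\mu\leq y\leq2\mu$ for
$\mu:=7.25/\rho$. It follows that
\[
  100-r=px+qy\leq\mu D\leq\mu(\rho+30),
\]
that is, $\rho\geq74.75-217.5/\rho$. Inserting $\rho\geq26$ on the right gives
$\rho\geq66$, and inserting this gives $\rho\geq71$. Thus $r\geq89$.
\end{proof}

It remains to see that $b_1$, $-a_1$ and $-b_2$ cannot all be close to their
bounds in \eqref{eq:three} at the same time.

\begin{proposition}\label{prop:bottom}
The case $b_2\leq1$ is impossible.
\end{proposition}

\begin{proof}
Put $\sigma:=-b_2$. Lemma~\ref{lem:r} gives $b_1\leq0.52$, $-a_1\leq0.23$ and
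$\sigma\leq1.44$. By \eqref{eq:key} we have $42-20\sigma\leq39.3$, so
\[
  0.135\leq\sigma\leq1.44 .
\]
In particular $t:=87-8/\sigma$ is positive, and Lemma~\ref{lem:ineq} gives
$F\leq9/\sigma$ and $G_3\leq34/\sigma$. Together with $r\geq89$, $M_3\geq-25$
and $F\geq-1.3$, this yields
\begin{align*}
  -3M_2&=49r-43F+M_3\geq4336-387/\sigma\geq49t,\\
  4G_1&=13r-3G_3+12F\geq1141-102/\sigma\geq13t .
\end{align*}
Therefore $b_1\leq8.4/t$ and $-a_1\leq10.5/t$, and \eqref{eq:key} implies
\[
  (42-20\sigma)(87-8/\sigma)\leq53\cdot8.4+51\cdot10.5<1000 .
\]
The left side equals $3814-1740\sigma-336/\sigma$, which is concave for
$\sigma>0$. It exceeds $39\cdot27=1053$ at $\sigma=0.135$ and
$13\cdot81=1053$ at $\sigma=1.44$. Hence it exceeds $1000$ on the whole
interval, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A rank-two projection with $\norm{P}_\calI\leq1.01$ can be brought into the
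normal form of Section~\ref{sec:notation}. Propositions~\ref{prop:middle},
\ref{prop:top} and \ref{prop:bottom} then exclude every value of $b_2$, so no
such projection exists.
\end{proof}

\end{document}
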